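\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainresult}[theorem]{Main Result}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\MUL}{\mathrm{MUL}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\vis}{vis}

\title[The Middle Bit of Multiplication]{Decision Diagrams of Tensorized Products:
The Middle Bit of Multiplication Has Exponent $6/5$}
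\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exponential growth rate of the smallest ordered binary decision diagram (OBDD) for the middle bit of the product of two $n$-bit integers. The best known bounds were $\Omega(2^{n/2})$, due to Woelfel, and $O(2^{6n/5})$, due to Amano and Maruoka.

We prove that every variable order requires size $2^{6n/5-O(n/\log n)}$. The proof uses a fact that also lies behind the low tensor train ranks of tensorized polynomials: fixing digits of the argument moves a polynomial only within a fixed space of small dimension. We derive an inverse estimate which shows, for an arbitrary set of fixed digits, how accurately the thresholded polynomial determines its coefficients in this space. We also give a second variable order of size $O(2^{6n/5})$, which reads the factors from both ends.
\end{abstract}

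\maketitle

\section{Introduction}

Compact representations of functions of many discrete variables are a basic tool in computer science and in numerical analysis. For Boolean functions, the standard choice is the ordered binary decision diagram (OBDD) of Bryant \cite{Bryant86}, which is widely used in hardware verification and model checking. We refer to \cite{Wegener, Knuth} for the general theory.

Integer multiplication is the classical example on which this representation fails. Let $\MUL_n(x,y)$ be the digit of weight $2^{n-1}$ in the product of two $n$-bit integers $x$ and $y$, known as the \emph{middle bit}. Bryant \cite{Bryant91} proved that its OBDDs have size $\Omega(2^{n/8})$ for every variable order. Woelfel \cite{Woelfel} raised this to $\Omega(2^{n/2})$ by means of universal hashing, and gave an order of size $O(2^{4n/3})$. Amano and Maruoka \cite{AM} lowered the upper bound to $O(2^{6n/5})$, and their computations for small $n$ suggested that the exponent $6/5$ is optimal. These results are presented in \cite[Section 7.1.4]{Knuth}. Later work treated other models of branching programs \cite{WW} and the most significant bit \cite{Bollig08, Bollig11}. To our knowledge, the gap between the exponents $1/2$ and $6/5$ has not been narrowed.

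In this work, we close this gap by showing that the exponent is $6/5$.

Our approach has a parallel in the approximation theory of tensor networks. Ali and Nouy \cite{AN} regard a function as a tensor indexed by the digits of its argument and read off its ranks from its partial evaluations. Their encodings of classical approximation tools rest on one fact: all partial evaluations of a polynomial lie in a single space of small dimension. The middle bit is a square wave applied to the polynomial $xy/2^n$. Whichever digits are fixed, the partial evaluations of this polynomial are described by three coefficients. For one particular order, counting these coefficients is the argument of \cite{AM}. We prove the converse for all orders: the square wave retains enough digits of the three coefficients to force a large diagram.

Two further ideas are borrowed. The first is that multiplication by a random number is a good hash function \cite{DHKP}, which is also the basis of \cite{Woelfel}. We need a version in which digits of \emph{both} factors vary. To obtain it we control a pair correlation by the divisor bound, a device familiar from \cite{RS}.
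\\

Section \ref{sec:recalling} collects the notation and the standard facts that we need, and Section \ref{sec:main} contains the statements of our results. In Section \ref{sec:encoding}, we describe the partial evaluations of the product and their distribution modulo one. Section \ref{sec:dirinv} turns this description into upper and lower bounds. Section \ref{sec:conclusion} comments on the extremal cases and on what remains open. The longer proofs are given in the appendices.

\section{Recalling Tensorization and Decision Diagrams}\label{sec:recalling}

\subsection{Tensorization}

Let $N:=2^n$ and $I_n:=\set{0,\ldots,n-1}$. Expanding $x=\sum_{l\in I_n}x_l2^l$ and $y=\sum_{l\in I_n}y_l2^l$ identifies a function on $\set{0,\ldots,N-1}^2$ with a tensor of order $2n$. For a set of positions $S\subset I_n$, we write $S^c:=I_n\setminus S$ and
\begin{align*}
    D(S):=\Big\{\sum_{l\in S}\epsilon_l2^l:\;\epsilon_l\in\set{0,1}\Big\}.
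\end{align*}
Intervals of positions are always intervals of integers.

Let $\T:=\R/\Z$, and let $\chi:\T\to\set{0,1}$ be the indicator function of $[1/2,1)$. Then
\begin{align*}
    \MUL_n=\chi\circ\varphi,\qquad \varphi(x,y):=\frac{xy}{N}\in\T.
\end{align*}
We call $\varphi$ the \emph{phase}.

\begin{definition}[Cuts and Partial Evaluations]
A \emph{cut} is a pair $(U,V)$ of subsets of $I_n$, the \emph{unread} positions of $x$ and of $y$. All other positions are \emph{read}. A \emph{prefix} is a pair $p=(a,b)\in D(U^c)\times D(V^c)$, and a \emph{test} is a pair $t=(u,v)\in D(U)\times D(V)$. The partial evaluations at $p$ are
\begin{align*}
    \varphi_p(t):=\varphi(a+u,b+v),\qquad f_p:=\chi\circ\varphi_p.
\end{align*}
The \emph{width} $w(U,V)$ is the number of distinct functions $f_p$.
\end{definition}

\subsection{Decision Diagrams}

Let $\pi$ be a linear order of the $2n$ digits. A \emph{$\pi$-OBDD} is a directed acyclic graph with one source and with sinks labelled $0$ and $1$. Each inner node is labelled by a digit and has one outgoing edge for each value of that digit. Along every path, the labels increase strictly with respect to $\pi$. An input selects a path from the source to a sink, whose label is the output. We write $\size_\pi(\MUL_n)$ for the least number of nodes of a $\pi$-OBDD computing $\MUL_n$.

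For $0\le\tau\le 2n$, let $(U_\tau,V_\tau)$ be the cut in which the first $\tau$ digits of $\pi$ are read. The next fact is standard, see \cite{Wegener}.

\begin{lemma}[Size and Widths]\label{lem:size}
For every order $\pi$,
\begin{align*}
    \max_\tau w(U_\tau,V_\tau)\le\size_\pi(\MUL_n)\le\sum_{\tau=0}^{2n}w(U_\tau,V_\tau).
\end{align*}
\end{lemma}

\begin{proof}
Following a prefix $p$ from the source leads to a node that computes $f_p$. This gives the lower bound. For the upper bound, take one node for each $\tau$ and each distinct partial evaluation.
\end{proof}

The tensor train ranks of \cite[Lemma 2.5]{AN} are the dimensions of the spans of the partial evaluations. Widths play the same role for tensor trains whose cores are transition matrices of a deterministic automaton.

\subsection{Conventions}

Logarithms are to base $2$. For $z\in\T$, $\norm{z}$ is the distance from $z$ to $0$, and $e(z):=\exp(2\pi\mathrm{i}z)$. The norm of $L^2(\T)$ is $\norm{\cdot}_2$. Unless stated otherwise, random digits are uniform and independent.

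Let $d_N$ be the largest number of positive divisors of an integer between $1$ and $N$. The divisor bound \cite[Theorem 317]{HW} states that $\log d_N=O(\log N/\log\log N)$. We measure all losses in terms of
\begin{align}\label{eq:Lambda}
    \Lambda:=\left\lceil\log d_N+\frac{n}{\log n}\right\rceil=O\left(\frac{n}{\log n}\right).
\end{align}
From Section \ref{sec:encoding} on, $n$ is assumed to exceed a suitable absolute constant. In particular, factors of the form $n^{O(\sqrt n)}$ are at most $2^\Lambda$.

\section{Main Results}\label{sec:main}

We summarize Theorems \ref{thm:inverse} and \ref{thm:direct} in the two statements below.

\begin{mainresult}[Lower Bound for Every Order]\label{main:lower}
There is an absolute constant $C$ such that, for all $n\ge2$ and every order $\pi$,
\begin{align*}
    \size_\pi(\MUL_n)\ge 2^{6n/5-Cn/\log n}.
\end{align*}
Together with the upper bound of \cite{AM}, this gives
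\begin{align*}
    \lim_{n\to\infty}\frac1n\log\min_\pi\size_\pi(\MUL_n)=\frac65.
\end{align*}
\end{mainresult}

\begin{mainresult}[A Second Order with the Optimal Exponent]\label{main:upper}
The bound $O(2^{6n/5})$, proved in \cite{AM} for the \emph{ascending order}
\begin{align*}
    x_0,y_0,\;x_1,y_1,\;\ldots,\;x_{n-1},y_{n-1},
\end{align*}
also holds for the \emph{two-ended order}
\begin{align*}
    x_0,y_0,x_{n-1},y_{n-1},\;x_1,y_1,x_{n-2},y_{n-2},\;\ldots.
\end{align*}
\end{mainresult}

Informally:
\begin{itemize}
    \item No way of interleaving the digits, however irregular, improves on the ascending order by an exponential factor.
    \item The lower bound is attained by the width of a single cut.
    \item The location of this cut depends on the order. It comes after about $6n/5$ digits for the ascending order and after about $8n/5$ digits for the two-ended order.
\end{itemize}

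Our result identifies the exponent, but not the size up to a constant factor. We do not prove the stronger statement that the minimal size is $\Theta(2^{6n/5})$.

\section{Encoding the Partial Evaluations}\label{sec:encoding}

In this section, we fix a cut $(U,V)$ and a \emph{scale} $r\in\set{1,\ldots,n}$, and we examine the phases $\varphi_p$ with an accuracy of about $2^{-r}$. We first separate the read digits into two kinds. Then we estimate how evenly a given set of digits spreads the phase over $\T$.

\subsection{The Three Coefficients}

Expanding the product gives
\begin{align}\label{eq:three}
    \varphi_p(u,v)=\frac{uv}{N}+\frac{b}{N}\,u+\frac{a}{N}\,v+\frac{ab}{N}.
\end{align}
The first term does not depend on $p$. Hence, modulo one, the difference of two partial evaluations lies in the span of $1$, $u$ and $v$. In particular, it is an affine function of the unread digits. This description resembles the encoding of polynomials from \cite[Lemma 4.1]{AN}. It is valid for every cut.

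\subsection{Visible and Hidden Digits}

The digits $x_l$ and $y_j$ contribute $x_ly_j2^{l+j-n}$ to the phase. This is an integer if $l+j\ge n$, and it is less than $2^{-r}$ if $l+j<n-r$. The pairs in between determine the next definition.

\begin{definition}[Visible and Hidden Positions]
Let
\begin{align*}
    W_r^x:=I_n\cap\bigcup_{j\in V}[n-j-r,n-j),\qquad
    W_r^y:=I_n\cap\bigcup_{i\in U}[n-i-r,n-i).
\end{align*}
The positions in $W^x_r\setminus U$ and in $W^y_r\setminus V$ are \emph{visible}, and their total number is
\begin{align*}
    \vis_r:=|W^x_r\setminus U|+|W^y_r\setminus V|.
\end{align*}
The other read positions are \emph{hidden}. They form the pair
\begin{align*}
    H_r=(H^x_r,H^y_r):=\big(I_n\setminus(U\cup W^x_r),\;I_n\setminus(V\cup W^y_r)\big).
\end{align*}
\end{definition}

Changing hidden digits moves all values of $\varphi_p$ by nearly the same amount.

\begin{lemma}[Hidden Digits Act by Rotation]\label{lem:rotation}
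If the prefixes $p$ and $\tilde p$ have the same visible digits, then for all tests $t$ and $t_0$,
\begin{align*}
    \norm{\big(\varphi_p(t)-\varphi_{\tilde p}(t)\big)-\big(\varphi_p(t_0)-\varphi_{\tilde p}(t_0)\big)}\le 2n2^{-r}.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{eq:three}, the expression inside the norm equals
\begin{align*}
    \frac{(a-\tilde a)(v-v_0)}{N}+\frac{(b-\tilde b)(u-u_0)}{N}.
\end{align*}
The first fraction is a sum of terms $0$ or $\pm2^{l+j-n}$, one for each $l\in H_r^x$ and $j\in V$. Each term is an integer or has $l+j<n-r$. For fixed $j$, the absolute values of the latter terms add up to less than $2^{-r}$. The second fraction is treated in the same way.
\end{proof}

\subsection{Distribution of the Phase}

Let $T_r:=[n-r,n)$ be the set of the $r$ leading positions. The leading digits of either factor change the phase by multiples of $2^{-r}$, so their effects overlap. We therefore count them for only one of the two factors.

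\begin{definition}[Capacity]
For $P,Q\subset I_n$, let
\begin{align*}
    \capa_r(P,Q)&:=|P|+|Q|-\min\set{|P\cap T_r|,|Q\cap T_r|}\\
    &\phantom{:}=\max\set{|P|+|Q\setminus T_r|,\;|Q|+|P\setminus T_r|}.
\end{align*}
\end{definition}

Deleting one position from $P$ or $Q$ lowers the capacity by $0$ or $1$. The same is true if $r$ is replaced by $r+1$.

The next lemma is our main analytic tool. It makes no assumption on the structure of $P$ and $Q$.

\begin{lemma}[Hashing with Both Factors]\label{lem:fourier}
Let $P,Q\subset I_n$ and $\theta:=2^{r-\capa_r(P,Q)}$. For $k\in\Z$, set
\begin{align*}
    \Phi(k):=\E_{a\in D(P^c),\,b\in D(Q^c)}\left|\E_{u\in D(P),\,v\in D(Q)}\,e\big(k\varphi(a+u,b+v)\big)\right|^2.
\end{align*}
Then
\begin{align*}
    \sum_{k=1}^{2^r}\Phi(k)\le(n+1)\left(\theta+\sqrt{2d_N\theta}\right).
\end{align*}
If $Q=\emptyset$, the square root can be omitted.
\end{lemma}

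\begin{proof}
See Appendix \ref{app:encoding}.
\end{proof}

To pass from Fourier coefficients to densities, we add a small noise to the phase. Let $\omega$ be a sum of $n$ independent uniform variables on $[0,2^{-r}]$, and let $\psi_r$ be its density on $\T$. This density is continuous and vanishes outside the image of $[0,n2^{-r}]$ in $\T$.

\begin{proposition}[Smoothed Distribution of the Phase]\label{prop:density}
In the setting of Lemma \ref{lem:fourier}, let
\begin{align*}
    Z_{a,b}(z):=\E_{u\in D(P),\,v\in D(Q)}\,\psi_r\big(z-\varphi(a+u,b+v)\big)
\end{align*}
be the density of $\varphi+\omega$ given the digits outside $(P,Q)$. Then
\begin{align*}
    \E_{a,b}\norm{Z_{a,b}-1}_2^2\le 2^\Lambda\big(\theta+\sqrt\theta\big).
\end{align*}
If $Q=\emptyset$, the right-hand side can be replaced by $(2n+4)\theta$.
\end{proposition}

\begin{proof}
By Parseval's identity, the left-hand side equals $2\sum_{k\ge1}|\hat\psi_r(k)|^2\Phi(k)$. We have $\Phi(k)\le1$ and $|\hat\psi_r(k)|\le\min\set{1,(2^r/(\pi k))^n}$. Since $\pi^2>8$ and $\capa_r(P,Q)\le 2n$,
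\begin{align*}
    \sum_{k>2^r}|\hat\psi_r(k)|^2\le 2^r\pi^{-2n}\le4^{-n}\le\theta.
\end{align*}
The terms with $k\le 2^r$ are bounded by Lemma \ref{lem:fourier}, and \eqref{eq:Lambda} gives the claim.
\end{proof}

\section{Direct and Inverse Estimates}\label{sec:dirinv}

A direct estimate bounds the width from above by counting coefficients in \eqref{eq:three}. An inverse estimate bounds it from below by recovering these coefficients from $f_p$. We start with the former, which also shows what the latter has to achieve.

\subsection{Direct Estimates}

\begin{lemma}[Widths for Intervals]\label{lem:widths}
\leavevmode
\begin{enumerate}[label=(\roman*)]
    \item If $U=V=[k,n)$ with $0\le k\le n$, then $w(U,V)\le\min\set{2^{2k},2^{3(n-k)}}$.
    \item If $U=V=[k,n-k)$ with $0\le k\le n/2$, then $w(U,V)\le\min\set{2^{3k},C2^{6(n-2k)}}$ for an absolute constant $C$.
\end{enumerate}
\end{lemma}

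\begin{proof}
(i) This is the argument of \cite{AM}. There are $2^{2k}$ prefixes. Since $u$ and $v$ are multiples of $2^k$, the function $f_p$ is determined by $a$ and $b$ modulo $2^{n-k}$ and by the digits of $ab$ in positions $[k,n)$.

(ii) Write $a=a_0+2^{n-k}a_1$ and $b=b_0+2^{n-k}b_1$ with $0\le a_0,a_1,b_0,b_1<2^k$. Put $s:=n-2k$, $u=2^k\bar u$ and $v=2^k\bar v$, so that $0\le\bar u,\bar v<2^s$. By \eqref{eq:three},
\begin{align}\label{eq:middle}
    \varphi_p(u,v)=\gamma+\frac{\alpha\bar v+\beta\bar u+\bar u\bar v}{2^s}\pmod 1,
\end{align}
where $\alpha:=a_02^{-k}$, $\beta:=b_02^{-k}$ and $\gamma$ is the fractional part of $ab/N$. These three numbers are determined by $a_0$, $b_0$ and $a_0b_1+a_1b_0\bmod 2^k$. This gives the bound $2^{3k}$.

For a fixed test, the right-hand side of \eqref{eq:middle} is an affine function of $(\alpha,\beta,\gamma)\in[0,1)^3$. Its range lies in a half-open interval of length $3$, which contains six multiples of $1/2$. Thus, $f_p$ is determined by the position of $(\alpha,\beta,\gamma)$ relative to at most $6\cdot4^s$ planes. An arrangement of $M$ planes in $\R^3$ has $O(M^3)$ faces of all dimensions \cite{Edelsbrunner}, which gives the second bound.
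\end{proof}

\begin{theorem}[Direct Estimate]\label{thm:direct}
For the ascending order and for the two-ended order, $\size_\pi(\MUL_n)=O(2^{6n/5})$.
\end{theorem}

\begin{proof}
Reading one more digit at most doubles the width. By Lemma \ref{lem:size}, it therefore suffices to sum the bounds of Lemma \ref{lem:widths} over $k$. In case (i), use the first bound for $k\le 3n/5$ and the second one otherwise. In case (ii), switch at $k=2n/5$. Each of the resulting geometric sums is $O(2^{6n/5})$.
\end{proof}

\subsection{Inverse Estimates for a Single Cut}

We now consider a cut and a scale at which both the unread digits and the hidden digits have enough capacity:
\begin{align}\label{eq:hyp}
    \Lambda\le r\le n,\qquad \capa_r(U,V)\ge r+12\Lambda,\qquad \capa_r(H_r)\ge r-\Lambda.
\end{align}
We call two prefixes $p$ and $p'$ \emph{close} if
\begin{align*}
    \norm{\varphi_{p'}(t)-\varphi_p(t)}\le n^32^{-r}\quad\text{for every test }t.
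\end{align*}
The first lemma says that, for many prefixes, $f_p$ and a short label determine $\varphi_p$ up to this accuracy.

\begin{lemma}[Recovery of the Phase]\label{lem:rigidity}
Assume \eqref{eq:hyp}. There are a set $G$ containing at least half of the prefixes and a labelling of all prefixes with at most $n^{3\lceil\sqrt n\rceil}$ labels such that the following holds. If $p\in G$ and $p'$ have the same label and $f_p=f_{p'}$, then $p$ and $p'$ are close.
\end{lemma}

\begin{proof}
See Appendix \ref{app:dirinv}.
\end{proof}

\begin{lemma}[Number of Close Pairs]\label{lem:close}
Assume \eqref{eq:hyp}. Two independent random prefixes are close with probability at most $4n^32^{4\Lambda-\vis_r-r}$.
\end{lemma}

\begin{proof}
See Appendix \ref{app:dirinv}.
\end{proof}

\begin{proposition}[Inverse Estimate for a Cut]\label{prop:cut}
Assume \eqref{eq:hyp}. Then
\begin{align*}
    \log w(U,V)\ge\vis_r+r-5\Lambda.
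\end{align*}
\end{proposition}

\begin{proof}
Partition $G$ according to the function $f_p$ and the label of $p$. There are at most $K:=w(U,V)n^{3\lceil\sqrt n\rceil}$ classes. By the Cauchy--Schwarz inequality, two independent random prefixes fall into a common class with probability at least $1/(4K)$. In this event they are close, by Lemma \ref{lem:rigidity}. Lemma \ref{lem:close} now gives
\begin{align*}
    w(U,V)\ge\frac{2^{\vis_r+r-4\Lambda}}{16\,n^{3+3\lceil\sqrt n\rceil}}\ge2^{\vis_r+r-5\Lambda}.
\end{align*}
\end{proof}

If the hidden digits have too little capacity, we pass to a smaller scale. To state the outcome, we name the two overlaps that are subtracted in the capacities:
\begin{align*}
    \lambda_r:=\min\set{|H^x_r\cap T_r|,|H^y_r\cap T_r|},\qquad
    \mu_r:=\min\set{|U\cap T_r|,|V\cap T_r|}.
\end{align*}
Since $H^x_r$ and $U$ are disjoint,
\begin{align}\label{eq:overlap}
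    \lambda_r+\mu_r\le r.
\end{align}
We use the convention $\min\emptyset:=n$. A position $l\in T_r$ lies in $W^x_r$ exactly when $l+\min V<n$, and similarly for $W^y_r$. Therefore,
\begin{align}\label{eq:hiddentop}
    H^x_r\cap T_r=\big([n-\min V,n)\setminus U\big)\cap T_r,\qquad
    H^y_r\cap T_r=\big([n-\min U,n)\setminus V\big)\cap T_r.
\end{align}
It follows that $\lambda_{r+1}-\lambda_r\in\set{0,1}$, and that $\lambda_r$ does not decrease when a further digit is read.

\begin{corollary}[Cuts with Few Hidden Digits]\label{cor:few}
Let $\Lambda\le\rho\le n$, and assume $\capa_\rho(U,V)\ge\rho+12\Lambda$ and $\capa_\rho(H_\rho)<\rho$. Then
\begin{align*}
    \log w(U,V)\ge 2n-|U|-|V|-\lambda_\rho-5\Lambda.
\end{align*}
\end{corollary}

\begin{proof}
Let $r$ be the smallest integer in $[\Lambda,\rho]$ with $\capa_r(H_r)<r$. We check \eqref{eq:hyp}. The condition on $(U,V)$ holds because $r\le\rho$. The condition on $H_r$ is trivial if $r=\Lambda$.

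Suppose $r>\Lambda$, so that $\capa_{r-1}(H_{r-1})\ge r-1$. Every element of $W^x_r\setminus W^x_{r-1}$ has the form $n-j-r$, where the interval $[j,j+r)$ lies in $I_n$ and meets $V$ exactly in $j$. Such intervals are disjoint, so there are at most $n/r$ of these elements. The same holds for $W^y_r\setminus W^y_{r-1}$. Hence
\begin{align*}
    \capa_r(H_r)\ge (r-1)-1-2n/r\ge r-\Lambda.
\end{align*}

Proposition \ref{prop:cut} thus applies at scale $r$. It remains to note that
\begin{align*}
    \vis_r+r\ge\vis_r+\capa_r(H_r)=2n-|U|-|V|-\lambda_r
\end{align*}
and $\lambda_r\le\lambda_\rho$.
\end{proof}

\subsection{Inverse Estimate for an Order}

Corollary \ref{cor:few} is strong when $|U|+|V|+\lambda_\rho$ is small. The following combinatorial lemma shows that Proposition \ref{prop:cut} is strong when this quantity is large.

\begin{lemma}[Number of Visible Digits]\label{lem:visible}
Let $1\le r\le n$ and $E\ge0$. If $r\le\capa_r(U,V)\le r+E$ and $\capa_r(H_r)\ge r$, then
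\begin{align*}
    \vis_r\ge r+\lambda_r+\mu_r-E-2.
\end{align*}
\end{lemma}

\begin{proof}
See Appendix \ref{app:dirinv}.
\end{proof}

\begin{theorem}[Inverse Estimate]\label{thm:inverse}
For every order $\pi$, there is a $\tau$ such that
\begin{align*}
    \log w(U_\tau,V_\tau)\ge\frac{6n}{5}-18\Lambda.
\end{align*}
\end{theorem}

\begin{proof}
Let $\rho_\tau$ be the largest scale $\rho$ with $\capa_\rho(U_\tau,V_\tau)\ge\rho+12\Lambda$. Since $\capa_\rho(I_n,I_n)=2n-\rho$, we have $\rho_0=n-6\Lambda$. Reading a digit lowers the capacity by at most one, so $\rho_{\tau+1}\in\set{\rho_\tau,\rho_\tau-1}$ as long as $\rho_\tau>1$. At $\tau=2n$ all capacities vanish. Hence, there is a first time $\tau^*$ with $\rho_{\tau^*}=\Lambda$, and we consider only $\tau\le\tau^*$. By the maximality of $\rho_\tau<n$,
\begin{align}\label{eq:tight}
    \rho_\tau+12\Lambda\le\capa_{\rho_\tau}(U_\tau,V_\tau)\le\rho_\tau+12\Lambda+1.
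\end{align}

At time $\tau$, we evaluate all quantities for the cut $(U_\tau,V_\tau)$ and the scale $\rho_\tau$. Put
\begin{align*}
    w_\tau:=w(U_\tau,V_\tau),\qquad q_\tau:=\rho_\tau+\lambda_{\rho_\tau}+\mu_{\rho_\tau}.
\end{align*}
By \eqref{eq:overlap}, $q_\tau\le2\rho_\tau$. Call $\tau$ \emph{saturated} if $\capa_{\rho_\tau}(H_{\rho_\tau})\ge\rho_\tau$.

Suppose $\tau$ is not saturated. By \eqref{eq:tight}, $|U_\tau|+|V_\tau|\le\rho_\tau+\mu_{\rho_\tau}+12\Lambda+1$. Corollary \ref{cor:few} then gives
\begin{align}\label{eq:unsat}
    \log w_\tau\ge 2n-q_\tau-17\Lambda-1.
\end{align}
Suppose $\tau$ is saturated. Proposition \ref{prop:cut} and Lemma \ref{lem:visible} with $E=12\Lambda+1$ give
\begin{align}\label{eq:sat}
    \log w_\tau\ge q_\tau+\rho_\tau-17\Lambda-3\ge\frac32q_\tau-17\Lambda-3.
\end{align}

If no time is saturated, we apply \eqref{eq:unsat} at $\tau^*$, where $q_{\tau^*}\le2\Lambda$, and the claim follows. Otherwise, let $\tau$ be the first saturated time. We have $\tau\ge1$, since no digit is hidden at time $0$. From $\tau-1$ to $\tau$, the scale drops by at most one and the overlap $\mu$ by at most two. By \eqref{eq:hiddentop}, the overlap $\lambda$ drops by at most one. Hence $q_{\tau-1}\le q_\tau+4$. Using \eqref{eq:unsat} at $\tau-1$ and \eqref{eq:sat} at $\tau$, we obtain
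\begin{align*}
    \frac35\log w_{\tau-1}+\frac25\log w_\tau
    \ge\frac35(2n-q_\tau)+\frac25\cdot\frac32q_\tau-17\Lambda-5
    =\frac{6n}{5}-17\Lambda-5.
\end{align*}
Thus, one of these two cuts has the required width.
\end{proof}

Main Result \ref{main:lower} follows from Theorem \ref{thm:inverse}, Lemma \ref{lem:size} and \eqref{eq:Lambda}, with $C$ enlarged to cover the finitely many small values of $n$.

\section{The Roles of the Middle and the Leading Digits}\label{sec:conclusion}

The two orders of Theorem \ref{thm:direct} explain the shape of the proof. Ignore rounding, take $r=2n/5$, and split the positions of each factor into the blocks
\begin{align*}
    [0,2n/5),\qquad[2n/5,3n/5),\qquad[3n/5,n).
\end{align*}
The two middle blocks together have capacity $2n/5$, and so do the two leading blocks. At the critical cut of the ascending order, the leading blocks are unread and the middle blocks are hidden. At the critical cut of the two-ended order, these roles are exchanged. In both cases the low blocks are visible, and each of the three coefficients in \eqref{eq:three} carries $2n/5$ bits.

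This also shows why Lemma \ref{lem:fourier} has to involve both factors. Hashing in one factor would credit the middle blocks with only $n/5$ bits. The proof would then fall short at both critical cuts.

The remaining factor $2^{O(n/\log n)}$ originates in the worst-case divisor bound. A lower bound $\Omega(2^{6n/5})$ by this method would also require removing the smaller losses in Lemmas \ref{lem:fourier}, \ref{lem:rigidity} and \ref{lem:close}. We leave this question open.

\begin{thebibliography}{99}

\bibitem{AN}
M.~Ali and A.~Nouy.
\newblock Approximation theory of tree tensor networks: Tensorized univariate functions -- Part II.
\newblock arXiv:2007.00128, 2020.

\bibitem{AM}
K.~Amano and A.~Maruoka.
\newblock Better upper bounds on the QOBDD size of integer multiplication.
\newblock {\em Discrete Appl. Math.}, 155:1224--1232, 2007.

\bibitem{Bollig08}
B.~Bollig.
\newblock On the OBDD complexity of the most significant bit of integer multiplication.
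\newblock ECCC Report TR08-056, 2008.

\bibitem{Bollig11}
B.~Bollig.
\newblock Larger lower bounds on the OBDD complexity of integer multiplication.
\newblock {\em Inform. and Comput.}, 209:333--343, 2011.

\bibitem{Bryant86}
R.~E. Bryant.
\newblock Graph-based algorithms for Boolean function manipulation.
\newblock {\em IEEE Trans. Comput.}, 35:677--691, 1986.

\bibitem{Bryant91}
R.~E. Bryant.
\newblock On the complexity of VLSI implementations and graph representations of Boolean functions with application to integer multiplication.
\newblock {\em IEEE Trans. Comput.}, 40:205--213, 1991.

\bibitem{DHKP}
M.~Dietzfelbinger, T.~Hagerup, J.~Katajainen, and M.~Penttonen.
\newblock A reliable randomized algorithm for the closest-pair problem.
\newblock {\em J. Algorithms}, 25:19--51, 1997.

\bibitem{Edelsbrunner}
H.~Edelsbrunner.
\newblock {\em Algorithms in Combinatorial Geometry}.
\newblock Springer, 1987.

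\bibitem{HW}
G.~H. Hardy and E.~M. Wright.
\newblock {\em An Introduction to the Theory of Numbers}.
\newblock Oxford University Press, 6th edition, 2008.

\bibitem{Knuth}
D.~E. Knuth.
\newblock {\em The Art of Computer Programming, Volume 4A}.
\newblock Addison-Wesley, 2011.

\bibitem{RS}
Z.~Rudnick and P.~Sarnak.
\newblock The pair correlation function of fractional parts of polynomials.
\newblock {\em Comm. Math. Phys.}, 194:61--70, 1998.

\bibitem{Wegener}
I.~Wegener.
\newblock {\em Branching Programs and Binary Decision Diagrams}.
\newblock SIAM, 2000.

\bibitem{WW}
I.~Wegener and P.~Woelfel.
\newblock New results on the complexity of the middle bit of multiplication.
\newblock {\em Comput. Complexity}, 16:298--323, 2007.

\bibitem{Woelfel}
P.~Woelfel.
\newblock Bounds on the OBDD-size of integer multiplication via universal hashing.
\newblock {\em J. Comput. System Sci.}, 71:520--534, 2005.

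\end{thebibliography}

\appendix

\section{Proofs for Section \ref{sec:encoding}}\label{app:encoding}

\begin{proof}[Proof of Lemma \ref{lem:fourier}]
By the symmetry between $x$ and $y$, we may assume $\capa_r(P,Q)=|P|+|Q\setminus T_r|$. The number $\Phi(k)$ is the squared $L^2$-norm of the conditional expectation of $e(k\varphi)$ given the digits outside $(P,Q)$. It can only increase if $Q$ is replaced by a subset. We may therefore assume
\begin{align*}
    Q\subset[0,n-r),\qquad\theta=2^{r-|P|-|Q|}.
\end{align*}

For $S\subset I_n$ and $\xi\in\Z/N\Z$, let $F_S(\xi):=\E_{s\in D(S)}e(s\xi/N)$. Let $s$ and $s'$ be independent and uniform on $D(S)$. For $0\le\kappa\le n$, orthogonality of characters gives
\begin{align}\label{eq:parseval}
    \sum_{\xi\in2^\kappa\Z/N\Z}|F_S(\xi)|^2
    =2^{n-\kappa}\,\Pr\big[s\equiv s'\bmod 2^{n-\kappa}\big]
    =2^{n-\kappa-|S\cap[0,n-\kappa)|}.
\end{align}

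Expand the square in $\Phi(k)$, with $y=b+v$ and $y'=b+v'$ for independent $v,v'\in D(Q)$. Averaging over the digits of the first factor yields
\begin{align*}
    \Phi(k)=\E_{b,v,v'}\;F_{P^c}\big(k(v-v')\big)\,F_P(ky)\,\overline{F_P(ky')}.
\end{align*}
We use $2|F_P(ky)F_P(ky')|\le|F_P(ky)|^2+|F_P(ky')|^2$ and the symmetry between $v$ and $v'$ to get
\begin{align*}
    \Phi(k)\le\E_{b,v}\Big[|F_P(ky)|^2\;\E_{v'}\big|F_{P^c}\big(k(v-v')\big)\big|\Big].
\end{align*}
For each $k$, fix a value $v_k\in D(Q)$ of $v$ that maximizes the inner expectation. Since $y$ is uniform modulo $N$,
\begin{align}\label{eq:split}
    \Phi(k)\le\E_y|F_P(ky)|^2\cdot2^{-|Q|}\sum_{v'\in D(Q)}\big|F_{P^c}\big(k(v_k-v')\big)\big|.
\end{align}

Fix $0\le\kappa\le r$, and let $\mc K$ be the set of odd multiples of $2^\kappa$ in $[1,2^r]$. Then $|\mc K|\le2^{r-\kappa}$. Put $\nu:=|P\cap[0,n-\kappa)|$. Since $\nu\ge|P|-\kappa$,
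\begin{align}\label{eq:theta}
    2^{r-\kappa-\nu-|Q|}\le\theta.
\end{align}
For $k\in\mc K$, the residue $ky$ is uniform on $2^\kappa\Z/N\Z$. Applying \eqref{eq:parseval} to $P$ and to $P^c$, we find
\begin{align}\label{eq:twonorms}
    \E_y|F_P(ky)|^2=2^{-\nu},\qquad\sum_{\xi\in2^\kappa\Z/N\Z}|F_{P^c}(\xi)|^2=2^\nu.
\end{align}

We now sum \eqref{eq:split} over $k\in\mc K$. The terms with $v'=v_k$ contribute at most $2^{r-\kappa-\nu-|Q|}\le\theta$. If $Q=\emptyset$, there are no other terms.

There are at most $2^{r-\kappa+|Q|}$ pairs $(k,v')$ with $v'\ne v_k$. For each of them, the integer $k(v_k-v')$ is a nonzero multiple of $2^\kappa$. Its absolute value is less than $N$, because $Q\subset[0,n-r)$. A residue modulo $N$ contains at most two such integers. Given the integer, there are at most $d_N$ choices for its divisor $k$, and $k$ determines $v_k$ and then $v'$. Hence, every residue arises from at most $2d_N$ pairs. By the Cauchy--Schwarz inequality, \eqref{eq:twonorms} and \eqref{eq:theta}, these pairs contribute at most
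\begin{align*}
    2^{-\nu-|Q|}\big(2^{r-\kappa+|Q|}\big)^{1/2}\big(2d_N2^\nu\big)^{1/2}
    =\big(2d_N\,2^{r-\kappa-\nu-|Q|}\big)^{1/2}\le\sqrt{2d_N\theta}.
\end{align*}
Summing over the at most $n+1$ values of $\kappa$ completes the proof.
\end{proof}

\section{Proofs for Section \ref{sec:dirinv}}\label{app:dirinv}

The first two proofs share some notation. Let $\delta:=n2^{-r}$. For an assignment $g$ of the visible digits and a test $t_0$, let $Y_{g,t_0}$ be the density of $\varphi_p(t_0)+\omega$. Here $p$ has visible digits $g$ and random hidden digits, and $\omega\in[0,\delta]$ is an independent noise with density $\psi_r$. Under \eqref{eq:hyp}, Proposition \ref{prop:density} applies to $(P,Q)=H_r$ with $\theta\le2^\Lambda$. Since $\norm{Y}_2^2=1+\norm{Y-1}_2^2$ for any probability density $Y$ on $\T$, we obtain
\begin{align}\label{eq:Y}
    \E_{g,t_0}\norm{Y_{g,t_0}}_2^2\le2^{3\Lambda}.
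\end{align}

\begin{proof}[Proof of Lemma \ref{lem:rigidity}]
We identify the tests with the points of a cube of dimension $m:=|U|+|V|\le2n$, with coordinates $s_1,\ldots,s_m\in\set{-1,1}$. In Steps 1 and 2, we establish two properties that hold for a fraction $1-o(1)$ of the prefixes, uniformly in the cut and the scale. The set $G$ consists of the prefixes that have both.

\medskip
\emph{Step 1: Dense fibres.}
We have $m\ge13\Lambda$. By symmetry, we may assume that $U$ contains a set $S$ of size $\lceil\sqrt n\rceil$. A \emph{fibre} is a set of tests obtained by fixing all unread digits except the digits of $x$ in $S$. Let $\varepsilon:=n^{-2}$. A fibre is \emph{dense} for $p$ if the values of $\varphi_p$ on it meet every closed arc of length $\varepsilon$.

We apply Proposition \ref{prop:density} to $(P,Q)=(S,\emptyset)$ at the scale $r':=\lceil\log(2n^3)\rceil$. The noise is then at most $\varepsilon/2$. If a fibre is not dense, the corresponding density $Z$ vanishes on an arc of length $\varepsilon/2$, so that $\norm{Z-1}_2^2\ge\varepsilon/2$. For a random prefix and a random fibre, this has probability at most
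\begin{align*}
    2\varepsilon^{-1}(2n+4)2^{r'-|S|}=o(1).
\end{align*}
By Markov's inequality, a fraction $1-o(1)$ of the prefixes $p$ satisfy:
\begin{enumerate}
    \item[(G1)] More than half of the fibres are dense for $p$.
\end{enumerate}

\medskip
\emph{Step 2: Tests near the jump of $\chi$.}
Let $\eta:=1/(16n)$. We show that a fraction $1-o(1)$ of the prefixes $p$ satisfy:
\begin{enumerate}
    \item[(G2)] There are probability measures $\sigma_+$ and $\sigma_-$ on the tests such that $\pm\varphi_p\in[\delta,9\delta]$ modulo one on the support of $\sigma_\pm$. Under either measure, all $s_l$ and all products $s_ls_{l'}$ with $l\ne l'$ have means of absolute value at most $2\eta$.
\end{enumerate}

For a prefix $\tilde p$ and a subcube $\mc C$ of codimension two, let
\begin{align*}
    Z_{\tilde p,\mc C}(z):=\E_{t\in\mc C}\,\psi_r\big(z-\varphi_{\tilde p}(t)\big).
\end{align*}
Let $B(\tilde p)\subset\T$ be the set of $z$ such that $|Z_{\tilde p,\mc C}(z)-1|>\eta$ for some $\mc C$. Removing two positions from $(U,V)$ leaves a pair of capacity at least $r+12\Lambda-2$. By Proposition \ref{prop:density}, the mean of $\norm{Z_{\tilde p,\mc C}-1}_2^2$ over $\tilde p$ and over the four values of the two fixed digits is at most $4\cdot2^{-5\Lambda}$. There are at most $8n^2$ subcubes. Hence, the Lebesgue measure of $B(\tilde p)$ satisfies
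\begin{align}\label{eq:bad}
    \E_{\tilde p}|B(\tilde p)|\le32n^2\eta^{-2}2^{-5\Lambda}\le2^{-4\Lambda}.
\end{align}

This controls most points of $\T$, whereas we need the particular point $0$. We use the hidden digits to supply a random rotation. Choose independently a prefix $\tilde p$, a test $t_0$ and a noise $\omega_0\in[0,\delta]$ with density $\psi_r$. Let $p$ be obtained from $\tilde p$ by resampling the hidden digits. Then $p$ is again uniform. Set
\begin{align*}
    z_\pm:=\varphi_{\tilde p}(t_0)-\big(\varphi_p(t_0)+\omega_0\big)\pm5\delta.
\end{align*}
Given $\tilde p$ and $t_0$, the density of $z_\pm$ is a reflected translate of $Y_{g,t_0}$, where $g$ is the visible part of $\tilde p$. Two applications of the Cauchy--Schwarz inequality, with \eqref{eq:Y} and \eqref{eq:bad}, give
\begin{align*}
    \Pr\big[z_\pm\in B(\tilde p)\big]\le\E\Big[\norm{Y_{g,t_0}}_2\,|B(\tilde p)|^{1/2}\Big]\le2^{-\Lambda/2}.
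\end{align*}
Thus, for a fraction $1-o(1)$ of the prefixes $p$, we can fix $\tilde p$, $t_0$ and $\omega_0$ such that neither $z_+$ nor $z_-$ lies in $B(\tilde p)$.

Let $\sigma_\pm(t)$ be proportional to $\psi_r(z_\pm-\varphi_{\tilde p}(t))$. For any two coordinates, the masses of the four corresponding subcubes are proportional to four numbers in $[1-\eta,1+\eta]$. Hence, the means in (G2) have absolute value at most $\eta/(1-\eta)\le2\eta$. If $\sigma_\pm(t)>0$, then $\varphi_{\tilde p}(t)\in z_\pm-[0,\delta]$. By Lemma \ref{lem:rotation},
\begin{align*}
    \varphi_p(t)\in\pm5\delta-\omega_0-[0,\delta]+[-2\delta,2\delta]\subset\pm5\delta+[-4\delta,2\delta].
\end{align*}
This proves (G2).

\medskip
\emph{Step 3: Labels and a real lift.}
Divide $\T$ into $n^3$ equal arcs. The label of $p=(a,b)$ records, for each $l\in S$, the arc that contains $2^lb/N$. Let $p\in G$ and $p'$ have the same label, assume $f_p=f_{p'}$, and put $\Delta:=\varphi_{p'}-\varphi_p$.

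By \eqref{eq:three}, changing an unread digit from $0$ to $1$ changes $\Delta$ by an increment that does not depend on the other unread digits. For the digit $x_l$ with $l\in S$, the increment is $2^l(b'-b)/N$, which has norm at most $n^{-3}$. Thus, any two values of $\Delta$ on a fibre are within distance $\varepsilon$.

We claim that $\norm{\Delta(t)}\le3\varepsilon$ for every $t$ in a fibre that is dense for $p$. Otherwise, $\Delta(t)$ has a representative $d$ with $3\varepsilon<|d|\le1/2$. The fibre contains a test $t'$ such that $\varphi_p(t')$ is within $\varepsilon/2$ of $-d/2$. Then $\varphi_{p'}(t')$ is within $3\varepsilon/2$ of $d/2$. One of these two phases lies in $(0,1/2)$ and the other in $(-1/2,0)$, which contradicts $f_p(t')=f_{p'}(t')$.

By (G1), we have $\norm{\Delta}\le3\varepsilon$ on more than half of the cube. A set of this size contains an edge in every coordinate direction. Consequently, every increment of $\Delta$ has norm at most $6\varepsilon$. Take the real representatives of smallest absolute value for these increments and for one value of $\Delta$ on a dense fibre. They define a real affine function
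\begin{align*}
    L=\gamma_0+\sum_{l=1}^m\gamma_ls_l,\qquad L\equiv\Delta\bmod 1,\qquad|L|\le(3+6m)\varepsilon\le\frac18.
\end{align*}

\medskip
\emph{Step 4: The lift is small.}
Since $r\ge\Lambda$, we have $9\delta\le1/8$. On the support of $\sigma_+$, represent $\varphi_p$ by a number in $[\delta,9\delta]$. There, $f_{p'}=f_p=0$, and $\varphi_{p'}$ is represented by $\varphi_p+L\in(-1/2,1/2)$. This forces $\varphi_p+L\ge0$, and hence $L\ge-9\delta$. In the same way, $L\le9\delta$ on the support of $\sigma_-$.

Let $M:=\max_{0\le l\le m}|\gamma_l|$. Fix $1\le l\le m$ and $\zeta\in\set{-1,1}$. Since $0\le1+\zeta s_l\le2$,
\begin{align*}
    \E_{\sigma_+}\big[(1+\zeta s_l)L\big]\ge-18\delta,\qquad
    \E_{\sigma_-}\big[(1+\zeta s_l)L\big]\le18\delta.
\end{align*}
By (G2), each of these expectations differs from $\gamma_0+\zeta\gamma_l$ by at most $2m\cdot2\eta M\le M/2$. Therefore,
\begin{align*}
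    |\gamma_0+\zeta\gamma_l|\le18\delta+M/2.
\end{align*}
The maximum of the left-hand side over $l$ and $\zeta$ is at least $M$, so $M\le36\delta$. We conclude that
\begin{align*}
    |L|\le36(2n+1)\delta\le n^32^{-r},
\end{align*}
which means that $p$ and $p'$ are close.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:close}]
Put $\delta_1:=n^32^{-r}$. Write $g\sim g'$ if there are close prefixes with visible parts $g$ and $g'$. This relation is symmetric. We first show that each $g$ is related to at most $2^\Lambda$ assignments $g'$.

For $j\in V$ and $p=(a,b)$, let $k_j$ be the integer formed by the first $r$ binary digits of the fractional part of $2^ja/N$. It lists the digits of $a$ in the window $[n-j-r,n-j)$, with zeros at negative and at unread positions. Thus, $k_j$ depends only on $g$. If $p$ and $p'$ are close, comparing the tests $(0,0)$ and $(0,2^j)$ gives
\begin{align*}
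    \norm{2^j(a'-a)/N}\le2\delta_1.
\end{align*}
Given $g$, this leaves at most $4n^3+3$ possibilities for $k_j(g')$.

Choose a minimal subfamily of these windows with the same union. Every integer lies in at most two of the chosen windows. They have length $r$ and lie in $[-r,n)$, so there are at most $2(n+r)/r\le4n/r$ of them. The corresponding integers $k_j(g')$ determine the visible digits of $a'$. The same argument applies to $b'$. Since $r\ge\Lambda\ge n/\log n$, the number of $g'\sim g$ is at most
\begin{align*}
    (4n^3+3)^{8n/r}\le(4n^3+3)^{8\log n}\le2^\Lambda.
\end{align*}

Now fix $g\sim g'$ and a test $t_0$, and choose the hidden digits of $p$ and $p'$ independently. Let $\omega$ and $\omega'$ be independent noises. If $p$ and $p'$ are close, then $\varphi_p(t_0)+\omega$ and $\varphi_{p'}(t_0)+\omega'$ are within distance $\delta_1+\delta\le2\delta_1$. The probability of this event is
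\begin{align*}
    \int_{-2\delta_1}^{2\delta_1}\int_\T Y_{g,t_0}(z)\,Y_{g',t_0}(z+h)\,\mathrm{d}z\,\mathrm{d}h
    \le2\delta_1\left(\norm{Y_{g,t_0}}_2^2+\norm{Y_{g',t_0}}_2^2\right).
\end{align*}
We average over $t_0$ and sum over the pairs $g\sim g'$, each of which has probability $2^{-2\vis_r}$. By \eqref{eq:Y}, the probability that $p$ and $p'$ are close is at most
\begin{align*}
    4\delta_1\,2^{\Lambda-\vis_r}\,\E_{g,t_0}\norm{Y_{g,t_0}}_2^2\le4n^32^{4\Lambda-\vis_r-r}.
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:visible}]
We omit the index $r$ and write $i:=\min U$, $j:=\min V$ and $m:=|U|+|V|$. The hypotheses imply
\begin{align}\label{eq:counts}
    m\ge r+\mu,\qquad|H^x|+|H^y|\ge r+\lambda,\qquad\max\set{|U|,|V|}\le r+E.
\end{align}
Moreover, $\lambda\le\min\set{i,j}$ by \eqref{eq:hiddentop}.

A \emph{gap} of $V$ is an interval $(j',j'+r]\subset I_n\setminus V$ with $j'\in V$. The reflection $l\mapsto n-1-l$ maps $W^x$ onto $(V+[0,r))\cap I_n$. From this description we see that $W^x\subset[0,n-j)$, and that
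\begin{align*}
    W^x&=[0,n-j)&&\text{if $V$ has no gap},\\
    |W^x|&\ge|V|+r-1&&\text{if $V$ has a gap}.
\end{align*}
The same statements hold for $W^y$, $U$ and $i$. We distinguish three cases.

\medskip
\emph{Case 1: Both sets have a gap.}
Then $\vis\ge|W^x|+|W^y|-m\ge2r-2$, and \eqref{eq:overlap} gives the claim.

\medskip
\emph{Case 2: Neither set has a gap.}
By symmetry, assume $i\le j$. We have
\begin{align*}
    W^x=[0,n-j),\quad W^y=[0,n-i),\quad H^x=[n-j,n)\setminus U,\quad H^y=[n-i,n)\setminus V.
\end{align*}
Note that a pair of proper subsets of $T$ has capacity less than $r$.

Suppose $i+j\ge n$. Then $W^x$ misses $U$ and $W^y$ misses $V$, so $\vis=(n-i)+(n-j)$. Since $\capa(U,V)\ge r$, we must have $i\le n-r$. Thus, $U$ and $H^x\cap T$ are disjoint subsets of $[i,n)$, and $n-i\ge|U|+\lambda$. Also $n-j\ge|V|$. By \eqref{eq:counts},
\begin{align*}
    \vis\ge m+\lambda\ge r+\lambda+\mu.
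\end{align*}

Suppose $i+j<n$. Then the positions $[0,i)$ of $x$ and $[0,j)$ of $y$ are visible, so $\vis\ge i+j$. Since $\capa(H)\ge r$, we must have $j\ge r$. Thus, $H^x$ and $U\cap T$ are disjoint subsets of $[n-j,n)$, and $j\ge|H^x|+\mu$. Also $i\ge|H^y|$. By \eqref{eq:counts},
\begin{align*}
    \vis\ge|H^x|+|H^y|+\mu\ge r+\lambda+\mu.
\end{align*}

\medskip
\emph{Case 3: Exactly one set has a gap.}
By symmetry, assume that this set is $V$, so that $W^y=[0,n-i)$. Put
\begin{align*}
    V_1:=V\cap[0,n-i),\qquad V_2:=V\setminus V_1,\qquad X:=n-i-|U\cap W^x|.
\end{align*}
Then
\begin{align}\label{eq:mixed}
    \vis=|W^x|-|U\cap W^x|+(n-i)-|V_1|\ge r-1+|V_2|+X.
\end{align}
Since $U\cap W^x\subset[i,n)\cap[0,n-j)$, we have $X\ge\min\set{j,n-i}$. By \eqref{eq:mixed}, it suffices to show $|V_2|+X\ge\lambda+\mu-E$.

If $V_1=\emptyset$, then $j\ge n-i$ and $X\ge n-i\ge|U|$. Hence $|V_2|+X\ge m\ge r\ge\lambda+\mu$.

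If $V_1\ne\emptyset$ and $V_1\cap T=\emptyset$, then $j<n-i$ and $X\ge j\ge\lambda$. Moreover, $|V_2|\ge|V\cap T|\ge\mu$.

Finally, suppose $V_1\cap T\ne\emptyset$, and let $(j',j'+r]$ be a gap of $V$. We have $j\le j'<n-r$. Every element of $V_1\cap T$ is therefore larger than $j'$, and hence larger than $j'+r$. It follows that $[0,j)$, the gap and $V_1\cap T$ are disjoint subsets of $[0,n-i)$. With \eqref{eq:counts}, this gives
\begin{align*}
    X\ge n-i-|U|\ge j+r+|V_1\cap T|-(r+E)\ge\lambda+|V_1\cap T|-E.
\end{align*}
Since $|V_2|+|V_1\cap T|\ge|V\cap T|\ge\mu$, the claim follows.
\end{proof}

\end{document}
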